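\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof}\quad}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf A short proof of convergence for approximations of the
three-dimensional Navier-Stokes equations driven by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

R. Zhu and X. Zhu showed that spatial approximations of the 3D Navier-Stokes
equation driven by space-time white noise converge up to the explosion time,
provided that an explicit linear drift is included in the scheme. We give a
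short self-contained proof. The singular product is split by a paraproduct whose
two frequencies are very far apart. This leaves one random Volterra operator,
which is bounded by summing over Fourier modes. No commutator estimate is
needed, and convergence follows from uniform bounds by dominated convergence. We
also determine exactly when the convergence holds in the norm of the initial
data uniformly down to time zero.

\medskip
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60H17, 35Q30}

\noindent{\footnotesize{\bf Keywords}: stochastic Navier-Stokes equation,
space-time white noise, spatial approximation, paraproduct, random operator}

\section{Introduction}

In this paper we give a short proof of the approximation theorem of R. Zhu and
X. Zhu [ZZ17] for the Navier-Stokes (NS) equation
\[
du=\Delta u\,dt-\tfrac12P\dv(u\otimes u)\,dt+P\,dW,\qquad u(0)=Pu_0,\tag{1.1}
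\]
on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. The unknown $u$ is the velocity,
$P$ is the Leray projection, and the forcing $W$ is a cylindrical Wiener process
on $L^2(\mathbb T^3;\mathbb R^3)$.

In two dimensions this equation was solved in [DD02] by subtracting the solution
$X$ of the linear equation. In three dimensions the regularity of $X$ is just
below $-1/2$. That of the remainder $v$ stays below $1/2$ however many explicit
terms are subtracted, so $v\otimes X$ has no classical meaning. Local solutions
were constructed in [ZZ15], both by regularity structures [Hai14] and by
paracontrolled distributions [GIP15].

Such equations are sensitive to discretisation. For one-dimensional equations of
Burgers type, a nonsymmetric difference quotient produces an additional drift in
the limit [HM12, HMW14]. The corresponding drift for (1.1) was found in [ZZ17],
where the schemes compensating it were shown to converge. That method was
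extended to magnetohydrodynamics in [Ya20]. Lattice approximations of the KPZ
equation are treated in [GP17], and general frameworks based on regularity
structures are developed in [HM18, EH19].

The first difficulty is the product $v\otimes X$. In [ZZ17] it is handled by
commutator estimates for the resonant product, the Leray projection and the
exact and approximate heat semigroups, together with H\"older estimates in time
for $v$. We use none of these. We single out the part of the product in which a
frequency $k$ of $v$ meets a frequency $l$ of $X$ with $|l|\gtrsim|k|^{40}$.
Substituting this part once into the equation produces a random operator acting
on $v$. So few modes of $v$ are involved at each scale that the operator can be
estimated one mode at a time, with the triangle inequality.

The second difficulty is the comparison of the scheme with the equation. In
[ZZ17] it takes a second set of estimates, with a power of $\eps$, for each
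analytic and stochastic term. Our bounds are majorants independent of $\eps$, so
the limit follows by dominated convergence. The only exception is one
deterministic kernel, which concentrates at a point in time and is cancelled by
the drift in the scheme. The divergent constants are annihilated by the
divergence and are never computed.

Several ingredients come from earlier work. The closest in method is the paper
of Gubinelli, Koch and Oh [GKO24] on the quadratic wave equation. From it we
take the replacement of commutators by a random operator and the separation of
frequencies by a power. Random operators appear earlier in the discrete analysis
of [GP17]. Writing the paracontrolled ansatz as a system follows [MW17], and the
moment criterion in Section 4 is a variant of the one in [MWX17]. The explicit
terms of the expansion, the drift, and the subtraction of a contraction at zero
external frequency are as in [ZZ15, ZZ17]. Our contribution is to show that, in
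this parabolic problem, a single two-term splitting reduces the whole proof to
elementary estimates.

\medskip
\noindent\textbf{Framework and main result}

Fix $L_0>0$ and $a,b\ge0$ with $a+b>0$. Let $\tilde f$ be an even continuous
function on $[-3L_0,3L_0]^3$ such that $\tilde f(0)=1$, $\tilde f\ge c_f>0$ and
$|\partial^n\tilde f(x)|\lesssim1+|x|^{1-|n|}$ for $x\ne0$, $|n|\le4$. Put
$f=\tilde f$ on $[-L_0,L_0]^3$ and $f=\infty$ elsewhere. Let $h$ be real,
bounded, even, supported in $\{|x|\le L_0/2\}$ and continuous at $0$, with
$h(0)=1$. These assumptions are slightly weaker than those of [ZZ17]. For
$\eps\in(0,1)$ let $\Delta_\eps$, $D^\eps_j$, $H_\eps$ be the Fourier
multipliers with symbols $-\lambda_k$, $d^j(k)$, $h(\eps k)$, where
\[
\lambda_k=|k|^2f(\eps k),\qquad
d^j(k)=\frac{e^{\imath a\eps k^j}-e^{-\imath b\eps k^j}}{(a+b)\eps}.
\]
For a matrix field $F$ put $(\dv_\eps F)^i=\sum_jD^\eps_jF^{ij}$. The scheme is
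\[
\begin{aligned}
du^\eps&=\Delta_\eps u^\eps dt-\tfrac12P\dv_\eps\big(u^\eps\otimes u^\eps
+\Lambda^\eps u^\eps+(\Lambda^\eps u^\eps)^{\top}\big)dt+PH_\eps dW,\\
u^\eps(0)&=Pu^\eps_0,
\end{aligned}\tag{1.2}
\]
where $\Lambda^\eps(t)$ sends a vector $\xi$ to the matrix
\[
\Lambda^\eps(t)\xi=\sum_{l\in\mathbb Z^3\setminus\{0\}}
\frac{h(\eps l)^2(1-e^{-2t\lambda_l})}{8(2\pi)^3\lambda_l^2}
\Big(\hat P(l)\xi\otimes\hat P(l)\re d(l)+(\xi\cdot\re d(l))\hat P(l)\Big)\tag{1.3}
\]
and $\hat P(l)=\mathrm{Id}-l\otimes l/|l|^2$. In the notation of [ZZ17] we have
$(\Lambda^\eps\xi)^{ij}=\sum_{i_1}(C^{\eps,i,i_1,j}+\tilde C^{\eps,i,i_1,j})\xi^{i_1}$,
so (1.2) is equation (1.3) of that paper.

\stm{Example 1.1} Take $h=1_{\{|x|\le L_0/2\}}$. Then $\tilde f=1$ gives a
Galerkin Laplacian, and $\tilde f(x)=4|x|^{-2}\sum_j\sin^2(x^j/2)$ with
$3L_0<2\pi$ gives a truncated finite difference Laplacian.

\medskip
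As in [ZZ17, Section 3.2], equation (1.1) is interpreted through
\[
d\bar u^\eps=\Delta\bar u^\eps dt-\tfrac12P\dv(\bar u^\eps\otimes\bar u^\eps)dt
+PH_\eps dW,\qquad\bar u^\eps(0)=Pu_0.\tag{1.4}
\]
Let $u_0$ belong to the Besov space $\cC^{-z}$ of Section 2. A \emph{maximal
solution} of (1.1) is a pair $(u,\tau)$ with $\tau>0$ and the following
properties. The process $u$ is bounded in $\cC^{-z}$ on compact subsets of
$[0,\tau)$, and is unbounded on $[0,\tau)$ if $\tau<\infty$. Moreover
$\bar u^\eps\to u$ in $\cC^{-z}$ in probability, uniformly on compact subsets of
$[0,\tau)$. Two such pairs agree up to the smaller of their lifetimes, and hence
coincide. Existence will be reproved below.

The noise in (1.2) and (1.4) is smooth in space. We take their maximal mild
solutions, in the usual uniqueness class where the $L^\infty$ norm is
$O(t^{-\rho})$ near $0$ for some $\rho<1/2$. Write $S^\eps_t=e^{t\Delta_\eps}$,
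with $S_0^\eps=\mathrm{Id}$, and $S^0_t=e^{t\Delta}$. Let $\Pi_\eps$ be the
projection onto the modes with $\eps k\in[-L_0,L_0]^3$. For $t>0$ we have
$S^\eps_t=S^\eps_t\Pi_\eps$, and $u^\eps$ solves a finite-dimensional equation
started at $\Pi_\eps Pu^\eps_0$. Thus $u^\eps$ is continuous at $t=0$ exactly
when $\Pi_\eps Pu_0^\eps=Pu_0^\eps$.

\stm{Theorem 1.2} \emph{Let $z\in(1/2,1)$ and $u^\eps_0\to u_0$ in $\cC^{-z}$.
Then (1.1) has a maximal solution $(u,\tau)$, and the times
$\tau_L=\inf\{t:\|u(t)\|_{-z}\ge L\}\wedge L$ increase to $\tau$. For each $L$,
the probability that $u^\eps$ exists on $[0,\tau_L]$ tends to $1$ as $\eps\to0$,
and the following limits hold in probability.}

\emph{(i) If the $u^\eps$ are continuous at $t=0$, or more generally if
\[
\|\Pi_\eps Pu^\eps_0-Pu_0\|_{-z}\to0,\tag{1.5}
\]
then}
\[
\sup_{t\in[0,\tau_L]}\|u^\eps(t)-u(t)\|_{-z}\to0.\tag{1.6}
\]

\emph{(ii) With or without (1.5),
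\[
\sup_{t\in[0,\tau_L]}\big\|u^\eps(t)-u(t)-(S^\eps_tPu_0^\eps-S^0_tPu_0)\big\|_{-z}\to0,\tag{1.7}
\]
and for every $\eta>0$}
\[
\sup_{t\in[0,\tau_L]}\big(\|u^\eps(t)-u(t)\|_{-z-\eta}
+t^\eta\|u^\eps(t)-u(t)\|_{-z}\big)\to0.\tag{1.8}
\]

\stm{Remark 1.3} i) Theorem 1.3 of [ZZ17] asserts (1.6) and does not mention
(1.5). If solutions of the scheme are required to attain their initial values,
part (i) contains that theorem. If a jump at $t=0$ is allowed, then (1.5) is
\emph{necessary} for (1.6), whatever times $\tau_L\to\tau$ are used. Indeed, as
$t\downarrow0$ each Fourier coefficient of $u^\eps(t)-u(t)$ tends to that of
$\Pi_\eps Pu_0^\eps-Pu_0$. So on $\{\tau_L>0\}$ the supremum in (1.6) is at
least the norm in (1.5). This norm need not tend to zero. For
\[
u_0^\eps=u_0=\Big(0,\ \sum_{n\ge0}2^{nz}\cos(2^nx^1),\ 0\Big)\in\cC^{-z}
\]
it is bounded below, since $\|F\|_{-z}\gtrsim|k|^{-z}|\hat F(k)|$ for $k\neq0$.
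Hence (i) proves (1.6) in every case where it is true, and (1.7) shows that the
only obstruction is the linear evolution of the initial data.

ii) We do not assume that $u_0$ or $W$ has mean zero. Rates of convergence are
not considered.

\medskip
\noindent\textbf{Structure of the paper} Section 2 introduces the paraproduct.
In Section 3 we estimate the approximating operators, solve a fixed point
problem and prove Theorem 1.2. The stochastic input, Proposition 3.4, is proved
in Section 4.

\section{Besov spaces and paraproduct}

We write $e_k(x)=e^{\imath k\cdot x}$, $F=\sum_k\hat F(k)e_k$ and
$\br k=\max(1,|k|)$. A product $vX$ of two vectors means $v\otimes X$. Let
$(\theta_j)_{j\ge-1}$ be a smooth, nonnegative, radial dyadic partition of
unity. We take $\theta_{-1}$ supported in $\{|x|\le4/3\}$, $\theta_0$ supported
in $\{3/4\le|x|\le8/3\}$, and $\theta_j=\theta_0(2^{-j}\cdot)$ for $j\geq0$. Let
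$\Delta_j$ be the multiplier with symbol $\theta_j$. The space $\cC^\alpha$ is
defined by the norm
\[
\|F\|_\alpha=\sup_{j\ge-1}2^{j\alpha}\|\Delta_jF\|_{L^\infty}.
\]
We use the following standard facts [BCD11, Chapter 2].
\begin{itemize}
\item Bernstein's inequalities:
$\|\nabla\Delta_jF\|_{L^\infty}\lesssim2^j\|\Delta_jF\|_{L^\infty}$ and
$\|\Delta_jF\|_{L^\infty}\lesssim2^{3j/p}\|\Delta_jF\|_{L^p}$.
\item If $F_j$ has spectrum in $2^j\mathcal A$ for a fixed annulus $\mathcal A$,
then $\|\sum_jF_j\|_\alpha\lesssim\sup_j2^{j\alpha}\|F_j\|_{L^\infty}$.
\item If $\beta<0<\alpha+\beta$, then
$\|FG\|_\beta\lesssim\|F\|_\alpha\|G\|_\beta$. If $\alpha>0$, then
$\|F\|_0\lesssim\|F\|_{L^\infty}\lesssim\|F\|_\alpha$.
\end{itemize}

For the rest of the paper fix
\[
\gamma=-\frac12+\frac1{400},\qquad
0<6\kappa<\min\Big\{\frac1{400},\,1-z,\,z-\frac12\Big\},\qquad
r=\frac{z+3\kappa}2<\frac12.\tag{2.1}
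\]
We split a product into two parts, $vX=\pi_\ll(v,X)+\pi_\sharp(v,X)$, where
\[
\pi_\ll(v,X)=\sum_{j\ge40(i+2)}\Delta_iv\,\Delta_jX,\qquad
\pi_\sharp(v,X)=\sum_{j<40(i+2)}\Delta_iv\,\Delta_jX.\tag{2.2}
\]
Put $\psi_i=\sum_{j\ge40(i+2)}\theta_j$. The bilinear symbol of $\pi_\ll$ is
$\psi(k,l)=\sum_i\theta_i(k)\psi_i(l)\in[0,1]$, and that of $\pi_\sharp$ is
$1-\psi$. The supports of the $\theta_j$ give, for some constant $C$,
\[
\psi(k,l)=0\ \text{ if }|l|<4\br k^{40},\qquad
\psi(k,l)=1\ \text{ if }|l|\ge C\br k^{40}.\tag{2.3}
\]
In particular $\psi(k+l,-l)=0$ whenever $|l|\ge2|k|$.

\stm{Lemma 2.1} \emph{We have}
\[
\|\pi_\ll(v,X)\|_{-1/2-\kappa}\lesssim\|v\|_{2\kappa}\|X\|_{-1/2-\kappa},\qquad
\|\pi_\sharp(w,X)\|_\gamma\lesssim\|w\|_{1/2+2\kappa}\|X\|_{-1/2-\kappa}.
\]

\pf Normalise the norms on the right to be $1$. A term of (2.2) with $j\ge i+3$
has spectrum in an annulus of size $2^j$. Since
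$\sum_i\|\Delta_iv\|_{L^\infty}\lesssim1$, the first bound follows. In
$\pi_\sharp(w,X)$ the terms with $j\le i+2$ are absolutely summable in
$L^\infty$. For fixed $j$ the other terms have $i>j/40-2$, so their sum is
$O(2^{j(1/2+\kappa-1/80)})=O(2^{-j\gamma})$ in $L^\infty$. \eop

\section{Proof of the main result}

We treat three situations together. The first is the scheme (1.2). The second is
(1.4), for which we take $\lambda_k=|k|^2$, $d(k)=\imath k$, $\Lambda=0$ and
$u_0^\eps=u_0$. The third, labelled $\eps=0$, is the second with $h\equiv1$. We
usually omit the superscript $\eps$. Times lie in $[0,T]$. Implicit constants
and the small constant $c>0$ are independent of $\eps$, but may depend on an
upper bound for $T$.

\subsection{Estimates for the approximating operators}

Let $S_t$ have symbol $e^{-t\lambda_k}$. Define the multiplier $K_t$ on matrix
fields, and its Duhamel operator, by
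\[
K_t(k)F=-\tfrac12e^{-t\lambda_k}\hat P(k)(F+F^\top)d(k),\qquad
IF(t)=\int_0^tK_{t-s}F(s)\,ds.
\]
Then $IF=IF^\top$ and
\[
|K_t(k)|\lesssim|k|e^{-ct|k|^2}.\tag{3.1}
\]
In particular $I$ annihilates fields that are constant in space.

\stm{Lemma 3.1} \emph{For $\alpha\in\mathbb R$, $\delta\ge0$, $\eta>0$ and $t>0$,
\[
\|S_tF\|_{\alpha+\delta-\eta}\lesssim t^{-\delta/2}\|F\|_\alpha,\qquad
\|K_tF\|_{\alpha+\delta-1-\eta}\lesssim t^{-\delta/2}\|F\|_\alpha.
\]
The differences $S^\eps_t-S^0_t$ and $K^\eps_t-K^0_t$ satisfy these bounds with
constants that tend to $0$ as $\eps\to0$. Moreover
$\|S^0_tF\|_\alpha\lesssim\|F\|_\alpha$, and for the scheme
$\|S^\eps_tF\|_\alpha\lesssim\|\Pi_\eps F\|_\alpha$.}

\pf Using a smooth cutoff, modify $\tilde f$ outside $[-L_0,L_0]^3$ so that it
equals $1$ outside $[-2L_0,2L_0]^3$. Then $\tilde f\ge c$ and
$|\partial^n\tilde f(x)|\lesssim|x|^{-|n|}$ for all $x\neq0$ and $|n|\le4$. Let
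$\tilde S_t$ have symbol $e^{-t|k|^2\tilde f(\eps k)}$, so that
$S_t=\tilde S_t\Pi_\eps$. On a fixed annulus, the derivatives of order at most
$4$ of
\[
x\mapsto\exp\big(-4^jt|x|^2\tilde f(2^j\eps x)\big)
\]
are $O(e^{-c4^jt})$. After a smooth localisation to the annulus, the inverse
Fourier transform therefore has $L^1(\mathbb R^3)$ norm $O(e^{-c4^jt})$. Scaling
and Poisson summation give
\[
\|\tilde S_t\Delta_jF\|_{L^\infty}\lesssim e^{-c4^jt}\|\Delta_jF\|_{L^\infty}.
\]
For $j=-1$ this is trivial, as only finitely many modes occur. The case
$\tilde f=1$ covers $S^0_t$, so the last assertion is proved.

The same argument shows that $P$ is uniformly bounded on dyadic blocks. Since
$D_i^\eps$ is an average of translates of $\partial_i$, it costs a factor $2^j$
on the $j$th block. Finally, either $\Pi_\eps\Delta_j=\Delta_j$ or
$L_0/\eps\lesssim2^j$. In the latter case the kernel of $\Pi_\eps$, a product of
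three Dirichlet kernels, has $L^1$ norm $O((j+2)^3)$. The two bounds now follow
from $e^{-c4^jt}\lesssim t^{-\delta/2}2^{-j\delta}$, with a factor
$(j+2)^32^{-j\eta}$ to spare.

For the differences, this factor makes the high blocks uniformly small. The low
blocks contain finitely many frequencies, at which the symbols converge
uniformly in $t$. \eop

Given $N\ge0$ and $p<\infty$, define
\[
\|F\|_{\alpha,\rho}=\sup_{0<t\le T}e^{-Nt}t^\rho\|F(t)\|_\alpha,\qquad
[F]_{\alpha,\rho}=\big\|e^{-Nt}t^\rho\|F(t)\|_\alpha\big\|_{L^p(0,T)}.
\]
The exponential weight is the usual device for obtaining a contraction on a
prescribed time interval.

\stm{Lemma 3.2} \emph{Let $|\beta-\alpha|<1$, $\rho,\rho'\in[0,1)$ and
$\beta-2\rho'<1+\alpha-2\rho$. There is $\delta>0$ such that, for all large $p$
and all $N\geq0$,
\[
\|IF\|_{\beta,\rho'}\lesssim(1+N)^{-\delta}[F]_{\alpha,\rho}.
\]
The same holds for $I^\eps-I^0$ with a constant that tends to $0$. The function
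$IF$ is continuous in $\cC^\beta$ on $(0,T]$, and on $[0,T]$ if $\rho'=0$.}

\pf Put $q=(1+\beta-\alpha)/2+2\delta$. By Lemma 3.1, the bound
$e^{-Nt}\lesssim((1+N)t)^{-\delta}$ and H\"older's inequality,
\begin{align*}
e^{-Nt}t^{\rho'}\|IF(t)\|_\beta
&\lesssim(1+N)^{-\delta}t^{\rho'}\int_0^t(t-s)^{-q}e^{-Ns}\|F(s)\|_\alpha\,ds\\
&\lesssim(1+N)^{-\delta}\,t^{\rho'+1-q-\rho-1/p}\,[F]_{\alpha,\rho}.
\end{align*}
Here $\delta$ and $1/p$ are so small that $q,\rho<1-1/p$ and the last exponent
of $t$ is positive. The difference is estimated in the same way. Continuity
follows because the Fourier coefficients of $IF$ are continuous and the bound
also holds for a slightly larger $\beta$. \eop

We now identify the drift. Extend $W$ to negative times, and let
$X=\sum_{l\ne0}X_le_l$ be the stationary solution of the linear equation,
\[
X_l(t)=h(\eps l)\hat P(l)\int_{-\infty}^te^{-(t-s)\lambda_l}\,d\hat W_s(l).
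\]
Frequencies of $X$ are always understood to be nonzero. The covariance is
\[
E[X_l(s)X_{l'}(t)]=1_{l+l'=0}\,
\frac{h(\eps l)^2e^{-|t-s|\lambda_l}}{2(2\pi)^3\lambda_l}\hat P(l).\tag{3.2}
\]
For $t>0$ define linear maps from vectors to matrices by
\[
\begin{gathered}
J_t(k,l)\xi=E\Big[\big(K_t(k+l)(\xi X_l(0))\big)\,X_{-l}(t)\Big],\\
\mu(t)=\sum_lJ_t(0,l),\qquad\mu_i(t)=\sum_l\psi_i(l)J_t(0,l).
\end{gathered}\tag{3.3}
\]
Let also $\nu(t)=\eps(\eps^2+t)^{-3/2}$.

\stm{Lemma 3.3} \emph{(i) We have
$|J_t(k,l)|\lesssim t^{-1/2}|l|^{-2}e^{-ct|l|^2}$. If $|l|\ge2|k|$, then}
\[
|J_t(k,l)-J_t(0,l)|\lesssim|k|\,|l|^{-2}e^{-ct|l|^2}.
\]

\emph{(ii) We have $\Lambda(t)=-\int_0^t\mu(s)ds$, and $|\mu|+|\mu_i|\lesssim\nu$
uniformly in $i$. For each $i$ there is $C_i$ with $|\mu_i-\mu|\le C_i\eps$.}

\emph{(iii) For $\rho\in[0,1)$ we have
$\int_0^t\nu(t-s)s^{-\rho}ds\lesssim t^{-\rho}$. If a Banach space valued
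function $y$ is integrable on $(0,t]$ and continuous at $t$, then
$\int_0^t\nu(t-s)\|y(s)-y(t)\|\,ds\to0$ as $\eps\to0$.}

\pf (i) The first bound follows from (3.1) and (3.2). For the second we may
assume $h(\eps l)\neq0$. The segment from $l$ to $l+k$ avoids the origin, and
for the scheme it lies in $\{|\eps x|\le3L_0/4\}$, where $f=\tilde f$. On this
segment $|\nabla\lambda_x|+|d(x)|\lesssim|x|$, $|\nabla d(x)|\lesssim1$ and
$|\nabla\hat P(x)|\lesssim|x|^{-1}$. Hence
$|\nabla K_t(x)|\lesssim(1+t|x|^2)e^{-ct|x|^2}\lesssim1$, and (3.2) gives the
claim.

(ii) By (3.2),
\[
J_t(0,l)\xi=-\frac{h(\eps l)^2e^{-2t\lambda_l}}{4(2\pi)^3\lambda_l}
\Big(\hat P(l)\xi\otimes\hat P(l)d(l)+(\xi\cdot d(l))\hat P(l)\Big).
\]
We have $d(-l)=\overline{d(l)}$, while $\psi_i$ and all other factors are even
in $l$. So $d$ may be replaced by $\re d$ in the sums (3.3). Integration in $t$
then gives (1.3). If $d(l)=\imath l$, then $\mu=\mu_i=0$. For the scheme
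$|\re d(l)|\lesssim\eps|l|^2$, so each term is $O(\eps e^{-ct|l|^2})$, and it
vanishes for $|l|>L_0/\eps$. The sums are thus
$O(\eps\min(\eps^{-3},t^{-3/2}))=O(\nu(t))$. The last bound holds because
$1-\psi_i$ has bounded support.

(iii) We have $\int_0^\infty\nu=2$ and $\nu(t)\le1/t$. Splitting the integral at
$t/2$ gives the first claim. The second follows because $\nu\to0$ uniformly away
from $0$. \eop

\subsection{Construction of solutions to the NS equation and its approximations}

Let $B(t)$ be the spatial mean of $PW(t)$, and put
$\phi(t)=S_t(Pu_0^\eps-X(0))+B(t)$. For $\eps>0$ the mild form of (1.2) or (1.4)
is
\[
u=X+\phi+I\big(\tfrac12uu+\Lambda u\big).\tag{3.4}
\]
Still for $\eps>0$, define
\[
Y=\tfrac12I(XX),\qquad Z=I(YX+\Lambda X),\qquad
\Xi'=\tfrac12YY+\pi_\sharp(Z,X)+\Lambda Y,
\]
and $\Xi=\Xi'-E\Xi'$. By translation invariance $E\Xi'$ is constant in space, so
$I\Xi=I\Xi'$. For $\eps\ge0$ and $s<t$ define
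\[
G(t,s)v=\pi_\sharp\big(K_{t-s}\pi_\ll(v,X(s)),X(t)\big)-\sum_i\mu_i(t-s)\Delta_iv.
\]
Lemmas 2.1 and 3.1 show that $G(t,s)$ is a bounded operator from $\cC^{2\kappa}$
to $\cC^\gamma$ as soon as $X(s),X(t)\in\cC^{-1/2-\kappa}$. The bound they give
is slightly worse than $(t-s)^{-1}$. Part (iii) of the next proposition improves
it to an integrable one.

\stm{Proposition 3.4} \emph{There are processes $Y^0,Z^0,\Xi^0$, the same for
(1.2) and (1.4), such that for all $T,p<\infty$ the following limits hold in
$L^p(\Omega)$ as $\eps\to0$:}

\emph{(i) $(X^\eps,Y^\eps,Z^\eps)\to(X^0,Y^0,Z^0)$ in
$C([0,T];\cC^{-1/2-\kappa}\times\cC^{-\kappa}\times\cC^{1/2-\kappa})$;}

\emph{(ii) $\Xi^\eps\to\Xi^0$ in $L^p([0,T];\cC^\gamma)$;}

\emph{(iii) $(t-s)^{7/8}G^\eps(t,s)\to(t-s)^{7/8}G^0(t,s)$ in
$L^p(\{0<s<t<T\};\mathcal L(\cC^{2\kappa},\cC^\gamma))$.}

\medskip
Define the linear operators
\[
Rv(t)=\int_0^tG(t,s)v(s)\,ds,\qquad
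Mv(t)=\sum_i\int_0^t\mu_i(t-s)\Delta_iv(s)\,ds+\Lambda(t)v(t).
\]
Note that $M^0=0$. For a pair $V=(v,w)$ of vector fields put
\[
F_1=\pi_\ll(v,X),\qquad F_2=\Xi+\pi_\sharp(w,X)+Rv+Mv+vY,\qquad F_3=\tfrac12vv.
\]
We shall solve
\[
V=\Phi(V):=\big(\phi+Z+I(F_1+F_2+F_3),\ \phi+I(F_2+F_3)\big)\tag{3.5}
\]
in the Banach space $\mathcal E_T$ of continuous maps
$V:(0,T]\to\cC^{2\kappa}\times\cC^{1/2+2\kappa}$ with
\[
\|V\|_{(N)}:=\|v\|_{2\kappa,r}+\|w\|_{1/2+2\kappa,\,r+1/4}<\infty.
\]
These norms satisfy $\|V\|_{(N)}\le\|V\|_{(0)}\le e^{NT}\|V\|_{(N)}$.

If $\eps>0$ and $V$ solves (3.5), then $u=X+Y+v$ solves (3.4). Indeed,
$v=Z+I\pi_\ll(v,X)+w$, and therefore
\[
\pi_\sharp(v,X)+\Lambda v=\pi_\sharp(Z,X)+\pi_\sharp(w,X)+Rv+Mv.
\]
Inserting this into the first component of (3.5) gives
\[
Y+v=\phi+I\big(\tfrac12XX+YX+\tfrac12YY+vX+vY+\tfrac12vv+\Lambda(X+Y+v)\big),
\]
which is (3.4) because $IF=IF^\top$.

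We now argue pathwise. Fix $p>8$ so large that the finitely many applications of
Lemma 3.2 below are valid. Fix a sample point and a sequence $\eps\to0$ along
which the limits in Proposition 3.4 hold for every $T$. Constants may now depend
on bounds for the norms in that proposition.

\stm{Lemma 3.5} \emph{The map $\Phi$ sends $\mathcal E_T$ into itself. There is
$\delta>0$ such that, uniformly in $N$ and in $\eps$, including $\eps=0$,
\[
\|\Phi(V)-\Phi(V')\|_{(N)}\lesssim(1+N)^{-\delta}
\big(1+\|V\|_{(0)}+\|V'\|_{(0)}\big)\|V-V'\|_{(N)}.\tag{3.6}
\]
If $V^\eps\to V$ in $\mathcal E_T$, then $\Phi^\eps(V^\eps)\to\Phi^0(V)$ in
$\mathcal E_T$, and $I^\eps F^\eps_n(V^\eps)\to I^0F^0_n(V)$ in
$C([0,T];\cC^{-z})$ for $n=1,2,3$.}

\pf We measure $F=(F_1,F_2,F_3)$ by
\[
[F]=[F_1]_{-1/2-\kappa,\,r}+[F_2]_{\gamma,\,r+1/4}+[F_3]_{0,\,2r}.
\]
For these three pairs $(\alpha,\rho)$ the values of $1+\alpha-2\rho$ are
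\[
\tfrac12-z-4\kappa,\qquad\tfrac1{400}-z-3\kappa,\qquad1-2z-6\kappa,
\]
and all exceed $-z$ by (2.1). The norms we need for the output correspond to
\[
(\beta,\rho')=(-z,0),\qquad(2\kappa,r),\qquad(\tfrac12+2\kappa,r+\tfrac14),
\]
and all satisfy $\beta-2\rho'\le-z$. We have $|\beta-\alpha|<1$ in every
combination except that of $F_1$ with the last pair, which does not occur in
(3.5). So Lemma 3.2 applies to all the Duhamel terms. By Lemma 3.1, $\phi^\eps$
converges to $\phi^0$ in the last two norms, and $Z^\eps$ converges in the
second. It remains to show that $[F(V)]<\infty$, that
\[
[F(V)-F(V')]\lesssim\big(1+\|V\|_{(0)}+\|V'\|_{(0)}\big)\|V-V'\|_{(N)},
\]
and that $[F^\eps(V)-F^0(V)]\to0$ for fixed $V$.

For all terms but $Rv$ and $Mv$ these claims follow from Proposition 3.4, Lemma
2.1 and the bounds $\|vY\|_\gamma\lesssim\|v\|_{2\kappa}\|Y\|_{-\kappa}$ and
$\|vv'\|_0\lesssim\|v\|_{2\kappa}\|v'\|_{2\kappa}$. For $R$, H\"older's
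inequality gives
\[
e^{-Nt}t^r\|Rv(t)\|_\gamma\lesssim\|v\|_{2\kappa,r}
\Big(\int_0^t\|(t-s)^{7/8}G(t,s)\|^p\,ds\Big)^{1/p},
\]
and likewise for $R^\eps-R^0$. We take the $L^p$ norm in $t$ and use Proposition
3.4(iii).

For $M$, Lemma 3.3(ii) allows us to write
\[
Mv(t)=\sum_i\int_0^t\Big((\mu_i-\mu)(t-s)\Delta_iv(s)
+\mu(t-s)\Delta_i\big(v(s)-v(t)\big)\Big)ds.
\]
By Lemma 3.3(ii) and (iii), the $L^\infty$ norm of the $i$th term is
$O(2^{-2\kappa i}e^{Nt}t^{-r}\|v\|_{2\kappa,r})$, and it tends to $0$ for fixed
$i$, $t$ and $v$. Hence $[Mv]_{\gamma,r}\lesssim\|v\|_{2\kappa,r}$, and
$[M^\eps v]_{\gamma,r}\to0$ by dominated convergence. \eop

\stm{Lemma 3.6} \emph{For $\eps=0$, equation (3.5) has a unique solution on a
maximal interval $(0,\tau)$ with $\tau>0$. The function $u=X+Y+v$, with
$u(0)=Pu_0$, is bounded in $\cC^{-z}$ on compact subsets of $[0,\tau)$. It is
unbounded on $[0,\tau)$ if $\tau<\infty$.}

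\pf Uniqueness in each $\mathcal E_T$ follows from (3.6) with $N$ large. For
existence, let $D$ be twice the norm $\|\Phi(0)\|_{(0)}$ for $T=1$, and then
take $T=1/N$. Since now $\|V\|_{(0)}\le e\|V\|_{(N)}$, (3.6) shows that for
large $N$ the map $\Phi$ is a $\frac12$-contraction of the ball
$\{\|V\|_{(N)}\le D\}$ into itself. The existence time depends only on bounds
for the norms in Proposition 3.4, for $\sup|B|$, and for the $\cC^{-z}$ norm of
the initial value in $\phi$. Local boundedness of $u$ follows from Lemmas 3.1
and 3.5.

The same estimates apply to the system started at a time $t_0>0$. By this we
mean that the integrals in $I$ and $R$ start from $t_0$ and that $t-t_0$
replaces $t$ in the weights, while $X,Y,Z,\Xi,G$ are unchanged. For $t_0<\tau$
and $t>t_0$ put
\[
y(t)=\int_0^{t_0}K_{t-s}\pi_\ll(v(s),X(s))\,ds=S_{t-t_0}(v-Z-w)(t_0).
\]
Since $\mu_i=0$ for $\eps=0$, we have
$\int_0^{t_0}G(t,s)v(s)ds=\pi_\sharp(y(t),X(t))$. By the semigroup property,
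$(v,w)$ therefore satisfies (3.5) after $t_0$ if and only if $(v,w+y)$ satisfies
the system started at $t_0$, with $\phi$ replaced by
\[
S_{t-t_0}(v-Z)(t_0)+B(t)-B(t_0).
\]
Suppose that $\tau<\infty$ and that $u$ is bounded in $\cC^{-z}$ on $[0,\tau)$.
Then so is $v-Z$, and the restarted system has a solution for a time independent
of $t_0<\tau$. By uniqueness it agrees with $(v,w+y)$ before $\tau$. For $t_0$
close to $\tau$ this extends $(v,w)$ beyond $\tau$, a contradiction. \eop

\subsection{Estimate for $V^\eps-V$ and the proof of Theorem 1.2}

Let $V$, $u$ and $\tau$ be as in Lemma 3.6, and let $T<\tau$. On the ball
\[
\mathcal B=\{V'\in\mathcal E_T:\|V'-V\|_{(N)}\le e^{-NT}\}
\]
we have $\|V'\|_{(0)}\le\|V\|_{(0)}+1$, whatever the value of $N$. By (3.6) we
can thus fix $N$ so that every $\Phi^\eps$ has Lipschitz constant at most $1/2$
on $\mathcal B$. By Lemma 3.5, $\Phi^\eps(V)\to\Phi^0(V)=V$. For small $\eps$,
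then, $\Phi^\eps$ maps $\mathcal B$ into itself and has a fixed point $V^\eps$
with
\[
\|V^\eps-V\|_{(N)}\le2\|\Phi^\eps(V)-V\|_{(N)}\to0.
\]
So the solution of (3.4) exists on $[0,T]$, and it satisfies
\[
u^\eps-S^\eps_tPu_0^\eps=X^\eps-S_t^\eps X^\eps(0)+B+Y^\eps+Z^\eps
+\sum_{n=1}^3I^\eps F_n^\eps(V^\eps).
\]
Each term on the right converges in $\cC^{-z}$ uniformly on $[0,T]$. This
follows from Proposition 3.4, Lemma 3.5 and, for the second term, Lemma 3.1 with
$1/2+\kappa<z$. Hence
\[
\sup_{t\in[0,T]}\big\|(u^\eps(t)-S^\eps_tPu_0^\eps)-(u(t)-S^0_tPu_0)\big\|_{-z}\to0
\qquad\text{for every }T<\tau.\tag{3.7}
\]

\noindent\emph{Proof of Theorem 1.2}\quad By Proposition 3.4, every sequence
$\eps\to0$ has a subsequence to which the pathwise argument applies almost
surely. The pair $(u,\tau)$ does not depend on the subsequence, and it is the
same for (1.2) and (1.4).

For (1.4) the two linear terms in (3.7) cancel. Along such a subsequence, $\tau$
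is therefore the supremum of the times $T$ for which $\bar u^\eps$ converges in
$\cC^{-z}$ uniformly on $[0,T]$, and $u$ is the limit. In particular both are
measurable. By Lemma 3.6 and the subsequence criterion for convergence in
probability, $(u,\tau)$ is the maximal solution of (1.1). The same lemma gives
$\tau_L<\tau$ and $\tau_L\uparrow\tau$.

For (1.2), take $T=\tau_L$ in (3.7). The subsequence criterion gives the
assertion on the existence of $u^\eps$, as well as (1.7). Lemma 3.1 with
$\delta=0$ and with $\delta=\eta$ then gives (1.8).

Finally assume (1.5), and write $g_\eps=\Pi_\eps Pu_0^\eps$ and $g=Pu_0$. For
$\eps<\eps'$ we have $\Pi_\eps g_{\eps'}=g_{\eps'}$. By the last assertion of
Lemma 3.1, for $0<t\le L$,
\[
\|S^\eps_tPu_0^\eps-S_t^0g\|_{-z}\lesssim\|g_\eps-g_{\eps'}\|_{-z}
+\|(S^\eps_t-S_t^0)g_{\eps'}\|_{-z}+\|g_{\eps'}-g\|_{-z}.
\]
Since $g_{\eps'}$ is a trigonometric polynomial, the middle term tends to $0$
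uniformly in $t$ as $\eps\to0$. Letting next $\eps'\to0$, we see that the left
side tends to $0$ uniformly in $t$. At $t=0$ it does so by assumption. Together
with (1.7) this proves (1.6). \eop

\section{Convergence of the stochastic terms}

It remains to prove Proposition 3.4. We write $l_{12}=l_1+l_2$ and so on. A
bound by $\br k^{\alpha+}$ means a bound by $\br k^{\alpha+\eta}$ for every
$\eta>0$. We use two facts about Gaussian variables [Jan97, Chapters 3 and 5].
\begin{itemize}
\item A product of two Wick monomials is a sum over the partial pairings of the
factors of the first with those of the second. Each pair is replaced by its
covariance, and the remaining factors by their Wick product.
\item On a sum of finitely many Wiener chaoses the $L^p$ and $L^2$ norms are
equivalent for $2\le p<\infty$ (hypercontractivity).
\end{itemize}

\stm{Lemma 4.1} \emph{If $0<\alpha,\beta\le3$ and $\alpha+\beta>3$, then
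\[
\sum_{l\in\mathbb Z^3}\br l^{-\alpha}\br{k-l}^{-\beta}\lesssim\br k^{3-\alpha-\beta},
\]
with an additional factor $\log(2+|k|)$ if $\max(\alpha,\beta)=3$.}

\pf On $|l|\le|k|/2$ the second factor is $O(\br k^{-\beta})$, and we sum the
first. The region $|k-l|\le|k|/2$ is symmetric. Elsewhere $|l|>|k|/2$ and the
summand is $O(\br l^{-\alpha-\beta})$. \eop

By a \emph{Wick series with weight $m$} we mean a random field
\[
F=\sum_{l=(l_1,\dots,l_n)}F_l\,e_{k_0+l_{1\dots n}},\qquad
F_l=\int\sigma_l(ds)\,{:}X_{l_1}(s_1)\cdots X_{l_n}(s_n){:}\,,\tag{4.1}
\]
where $\sigma_l$ is a deterministic matrix-valued measure on $[0,T]^n$ with
total variation $O(m(l))$, and $m$ does not depend on $\eps$. The shift $k_0$ is
zero except in Section 4.3. Put
\[
\Sigma(k)=\sum_{k_0+l_{1\dots n}=k}\frac{m(l)^2}{|l_1|^2\cdots|l_n|^2}.
\]

\stm{Lemma 4.2} \emph{Suppose that $\Sigma(k)\le D^2\br k^{-3-2\beta}$, and let
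$\alpha<\beta$ and $p<\infty$. Then $\|F\|_{L^p(\Omega;\cC^\alpha)}\lesssim D$,
uniformly in $k_0$. If each coefficient $F^\eps_l$ converges in $L^2(\Omega)$,
then $F^\eps$ converges in $L^p(\Omega;\cC^\alpha)$.}

\pf Wiener integrals against distinct Fourier modes of $W$ are orthogonal in the
complex space $L^2(\Omega)$. Hence $F_l$ and $F_{l'}$ are orthogonal unless $l'$
is a permutation of $l$. For $\alpha<\alpha'<\beta$ and every $x$ this gives
\[
E|\Delta_jF(x)|^2\lesssim2^{-2j\alpha'}\sum_l\br{k_0+l_{1\dots n}}^{2\alpha'}E|F_l|^2.
\]
We may assume that $p\geq2$ and $3/p<\alpha'-\alpha$. Hypercontractivity,
Bernstein's inequality and summation over $j$ yield
\[
\|F\|^2_{L^p(\Omega;\cC^\alpha)}\lesssim
\sum_l\br{k_0+l_{1\dots n}}^{2\alpha'}E|F_l|^2.\tag{4.2}
\]
By (3.2) and Minkowski's inequality, $E|F_l|^2\lesssim m(l)^2\prod_i|l_i|^{-2}$.
So the right side is $O(\sum_k\br k^{2\alpha'}\Sigma(k))=O(D^2)$. The proof of
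(4.2) applies equally to $F^\eps-F^{\eps'}$, and dominated convergence gives the
last claim. \eop

Weights are computed by two rules. By (3.1), applying $I$ multiplies the weight
by $\br{l_{1\dots n}}^{-1}$, and hence $\Sigma(k)$ by $\br k^{-2}$. In a product
the weights are multiplied, and by (3.2) a contraction sets two frequencies
equal to $l$ and $-l$, multiplies by $|l|^{-2}$ and sums over $l$. We denote the
term without contractions by $F\diamond F'$. Its function $\Sigma$ is the
convolution of those of $F$ and $F'$.

Whenever these rules give a finite weight, they also give convergence of the
coefficients. Indeed, $X_l^\eps(t)\to X^0_l(t)$ in $L^2(\Omega)$ uniformly in
$t$, by It\^o's isometry. The symbols $K_t^\eps(k)$ and the covariances converge
pointwise, under bounds independent of $\eps$. So dominated convergence applies
to the time integrals and to the sums over contracted frequencies, and the
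limits are the same for (1.2) and (1.4). Since the weights do not depend on $t$,
Lemma 4.2 then gives convergence in $L^p(\Omega\times[0,T];\cC^\alpha)$.

Apart from terms that are constant in space, only one contraction fails to be
absolutely summable. It has to be combined with the drift. Let
$0\le\zeta(k,l)\le1$, with $\zeta(k,l)=1$ for $|l|\ge2|k|$, and define
\[
\widehat{\mathcal T_\zeta F}(t,k)=\int_0^t\sum_l\zeta(k,l)J_{t-s}(k,l)\hat F(s,k)\,ds
+\Lambda(t)\hat F(t,k).
\]

\stm{Lemma 4.3} \emph{Let $F$ be $X$ or $Y$. Then $\mathcal T_\zeta F(t)$ is a
Wick series whose weight is that of $F$ times $\log(2+|l_{1\dots n}|)$. Its
coefficients converge in $L^2(\Omega)$, to the same limits for (1.2) and (1.4).}

\pf By Lemma 3.3(ii), $\widehat{\mathcal T_\zeta F}(t,k)$ equals
\[
\int_0^t\sum_l\big(\zeta(k,l)J_{t-s}(k,l)-J_{t-s}(0,l)\big)\hat F(s,k)\,ds
+\int_0^t\mu(t-s)\big(\hat F(s,k)-\hat F(t,k)\big)ds.
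\]
By Lemma 3.3(i), the first kernel has a majorant independent of $\eps$ whose
total mass in $(s,l)$ is at most a constant times
\[
\sum_{|l|<2|k|}|l|^{-3}+|k|\sum_{|l|\ge2|k|}|l|^{-4}\lesssim\log(2+|k|).
\]
So dominated convergence applies to the first integral. The second is an
integral against a measure of bounded total variation. The coefficients of $X$
and $Y$ converge in $C([0,T];L^2(\Omega))$, so its coefficients tend to zero by
Lemma 3.3(iii). \eop

\subsection{Convergence for $X$, $Y$ and $Z$}

The series $X$ has weight $1$ and $\Sigma(k)\le\br k^{-2}$, so it converges in
$L^p(\Omega\times[0,T];\cC^{-1/2-\kappa})$. By (3.2),
\[
E|X_l(t)-X_l(s)|^2\lesssim|t-s|^{\kappa/2}|l|^{-2+\kappa}.
\]
By (4.2) and dominated convergence, $(X(t)-X(s))/|t-s|^{\kappa/4}$ therefore
converges in $L^p(\Omega\times[0,T]^2;\cC^{-1/2-\kappa})$. For a continuous
Banach space valued function $y$ and $p>8/\kappa$, the inequality of [GRR70]
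gives
\[
\sup_t\|y(t)\|\lesssim\|y\|_{L^p([0,T])}
+\Big\|\frac{y(t)-y(s)}{|t-s|^{\kappa/4}}\Big\|_{L^p([0,T]^2)}.
\]
Applying it to $X^\eps-X^{\eps'}$ proves the claim for $X$.

The field $XX-X\diamond X$ is constant in space, so $Y=\frac12I(X\diamond X)$.
By Lemma 4.1, $X\diamond X$ has $\Sigma(k)\lesssim\br k^{-1}$. It thus converges
in $L^p(\Omega\times[0,T];\cC^{-1-\kappa/2})$, and Lemma 3.2 with $\rho=\rho'=0$
proves the claim for $Y$. The series $Y$ has weight $\br{l_{12}}^{-1}$ and
$\Sigma(k)\lesssim\br k^{-3}$.

The two contractions in $YX$ are equal, because $K_tF=K_tF^\top$. They cancel
the factor $\frac12$ in $Y$, and by (3.3)
\[
YX+\Lambda X=Y\diamond X+\mathcal T_1X.
\]
By Lemmas 4.1 and 4.3 both terms have $\Sigma(k)\lesssim\br k^{-2+}$. They
converge in $L^p(\Omega\times[0,T];\cC^{-1/2-\kappa/2})$, and Lemma 3.2 proves
the claim for $Z$. This completes part (i) of Proposition 3.4.

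For later use write $Z=Z_3+Z_1$, with $Z_3=I(Y\diamond X)$ and
$Z_1=I\mathcal T_1X$. Both have $\Sigma(k)\lesssim\br k^{-4+}$, and $Z_3$ has
weight $\br{l_{12}}^{-1}\br{l_{123}}^{-1}$.

\subsection{Convergence for $\Xi$}

Since $-3-2\gamma=-2-1/200$, it suffices to write $\Xi$ as a finite sum of Wick
series with convergent coefficients and $\Sigma(k)\lesssim\br k^{-2-1/40+}$. The
complete contractions in $YY$ and $\pi_\sharp(Z_1,X)$ make up $E\Xi'$, which has
been removed. We list all the other terms. We shall use that, by the
Cauchy-Schwarz inequality and Lemma 4.1,
\[
\sum_l|l|^{-2}\br{q+l}^{-1}\br{q'+l}^{-1}\lesssim\br q^{-1/2}\br{q'}^{-1/2}.\tag{4.3}
\]

(a) \emph{No contraction in $YY$.} Lemma 4.1 gives $\Sigma(k)\lesssim\br k^{-3+}$.

(b) \emph{One contraction in $YY$.} Call the two free frequencies $l_1,l_2$. The
weight is $\sum_l|l|^{-2}\br{l_1+l}^{-1}\br{l_2-l}^{-1}$. By (4.3),
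\[
\Sigma(k)\lesssim\sum_{l_{12}=k}|l_1|^{-3}|l_2|^{-3}\lesssim\br k^{-3+}.
\]

(c) \emph{No contraction in $\pi_\sharp(Z_3,X)$ or $\pi_\sharp(Z_1,X)$.} The
coefficients are Wick products of convergent coefficients. Let $q$ be the total
frequency of the first factor. By (2.3) only terms with
$|k-q|\lesssim\br q^{40}$ occur, and for these $\br k\lesssim\br q^{40}$. Hence
\[
\Sigma(k)\lesssim\br k^{-1/40+}\sum_q\br q^{-3}\br{k-q}^{-2}\lesssim\br k^{-2-1/40+}.
\]

(d) \emph{Contraction of $X$ with the frequency $l_1$ of $Z_3$.} The case of
$l_2$ is symmetric. The weight is
$\sum_l|l|^{-2}\br{l+l_2}^{-1}\br{l+l_{23}}^{-1}$. By (4.3),
\[
\Sigma(k)\lesssim\br k^{-1}\sum_{l_{23}=k}|l_2|^{-3}|l_3|^{-2}\lesssim\br k^{-3+}.
\]

(e) \emph{Contraction of $X$ with the frequency $l_3$ of $Z_3$.} Added to
$\Lambda Y$, this term equals $\mathcal T_\zeta Y$ with
$\zeta(k,l)=1-\psi(k+l,-l)$. By (2.3), Lemma 4.3 applies, and it gives
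$\Sigma(k)\lesssim\br k^{-3+}$.

This proves part (ii) of Proposition 3.4.

\subsection{Convergence for the operator $G$}

Let $\eps>0$ and $s<t$, and let $\xi$ be a coordinate vector. By (2.3),
$\psi(k,l)\ne0$ implies $|l|\ge4\br k^{40}$, and hence $\psi(k+l,-l)=0$. Wick's
formula and the definition of $\mu_i$ therefore give
\begin{align*}
G(t,s)(\xi e_k)={}&\sum_{l,l'}\psi(k,l)\big(1-\psi(k+l,l')\big)\,
{:}\big(K_{t-s}(k+l)(\xi X_l(s))\big)X_{l'}(t){:}\ e_{k+l+l'}\\
&+\sum_l\psi(k,l)\big(J_{t-s}(k,l)-J_{t-s}(0,l)\big)\xi\,e_k.
\end{align*}
In both lines we use $e^{-c(t-s)|l|^2}\lesssim(t-s)^{-7/8}|l|^{-7/4}$. By Lemma
3.3(i), the second line is bounded in $L^\infty$ by a constant times
\[
(t-s)^{-7/8}|k|\sum_{|l|\ge\br k^{40}}|l|^{-15/4}\lesssim(t-s)^{-7/8}\br k^{-29}.
\]

The first line is a Wick series with shift $k$. By (3.1) and (2.3) its weight is
$(t-s)^{-7/8}|l|^{-3/4}$, restricted to $|l|\ge\br k^{40}$ and
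$|l'|\lesssim|l|^{40}$. On this set the output frequency $q=k+l+l'$ satisfies
$\br q\lesssim|l|^{40}$. Thus $|l|^{-1/4}\le\br k^{-10}$ and
$|l|^{-1/4}\lesssim\br q^{-1/160}$, and Lemma 4.1 gives
\begin{align*}
\Sigma(q)&\lesssim(t-s)^{-7/4}\br k^{-10}\br q^{-1/160}
\sum_{l+l'=q-k}|l|^{-3}|l'|^{-2}\\
&\lesssim(t-s)^{-7/4}\br k^{-8}\br q^{-2-1/160+}.
\end{align*}
In the last step we used $\br q\lesssim\br k\br{q-k}$. Since $1/160>1/200$,
Lemma 4.2 yields
\[
\|G(t,s)(\xi e_k)\|_{L^p(\Omega;\cC^\gamma)}\lesssim(t-s)^{-7/8}\br k^{-4}.
\]
For $\eps>0$, $G(t,s)v$ depends on finitely many Fourier coefficients of $v$,
and $|\hat v(k)|\lesssim\|v\|_{2\kappa}$. Summing over $\xi$ and
$k\in\mathbb Z^3$, we obtain for every $p<\infty$
\[
\sup_{\eps>0}\ \sup_{s<t}\
E\big\|(t-s)^{7/8}G^\eps(t,s)\big\|^p_{\mathcal L(\cC^{2\kappa},\cC^\gamma)}<\infty.\tag{4.4}
\]

For fixed $s<t$ we have $G^\eps(t,s)\to G^0(t,s)$ in operator norm, in
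probability. This follows from the convergence of $X$, Lemmas 2.1 and 3.1, and
$|\mu_i(t-s)|\lesssim\nu(t-s)\to0$. By Fatou's lemma (4.4) extends to $\eps=0$.
Since it holds for every $p$, it also gives uniform integrability of the $p$th
powers on $\Omega\times\{0<s<t<T\}$. Vitali's theorem now proves part (iii), and
the proof of Proposition 3.4 is complete. \eop

\end{document}
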